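\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\iso}{\xrightarrow{\sim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Outer automorphisms, twisted bimodules and cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
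\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of Rouquier's theorem that the identity component
of the outer automorphism group of a finite dimensional algebra is
invariant, as an algebraic group, under derived equivalences and stable
equivalences of Morita type. The isomorphism is obtained near the
identity by inverting one matrix, and the projective error terms are
removed by counting dimensions. Self-injectivity is not used, and
neither is the moduli interpretation of the outer automorphism group,
which we prove separately.
\end{abstract}

\section{Introduction}

A bimodule $L$ over two finite dimensional algebras $A$ and $B$ can be
twisted on the left by an automorphism of $A$ and on the right by an
automorphism of $B$. When $L$ defines a Morita equivalence, twists on
the two sides compensate each other. This underlies Brauer's
isomorphism $\Out^0(A)\simeq\Out^0(B)$ between the identity components
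of the outer automorphism groups (see \cite{Po}). The isomorphism was
extended to derived equivalences by Huisgen-Zimmermann and Saor\'{\i}n
\cite{HuiSa} and, independently, by Rouquier
\cite[Th\'eor\`eme 4.6]{Rou}. Rouquier also treated stable equivalences
of Morita type between self-injective algebras
\cite[Th\'eor\`eme 4.15]{Rou}. We prove both results, in any
characteristic, by one elementary argument (Theorems \ref{derived} and
\ref{stable}).

\smallskip
Rouquier first shows that $\Out(A)$ represents a functor of families
of bimodules. This involves local sections of $\Aut(A)\to\Out(A)$ and
the construction of a universal family. In the stable case, he then
splits a projective summand off a family of bimodules over the whole of
$\Out^0(A)$ \cite[Proposition 4.11]{Rou}. Pan has recently removed the
self-injectivity assumption \cite[Theorem 7.4]{Pan}, and has obtained a
version for group schemes over perfect fields. He passes to a reduced
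pair of bimodules, whose projective error terms are also injective by
a result of Chen, Pan and Xi, and uses this to split them off in
families.

\smallskip
Here we work on $\Aut^0(A)$, where the family of twists is
tautological, and we do not split a projective bimodule off a family.
A map \emph{from} a projective module always extends to nearby fibres.
Taking its cokernel gives a formula for the automorphism of $B$ that
corresponds to an automorphism of $A$ close to the identity (Lemma
\ref{local}). That the two twists of $L$ agree is then checked one
point at a time, by cancellation (Lemma \ref{cancel}). Nothing has to
be glued, because a group homomorphism that is regular on a nonempty
open set is regular (Proposition \ref{criterion}). The argument applies
to the given bimodules as they are, over arbitrary algebras.

\smallskip
Several ingredients come from earlier work. The family of twisted
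tensor products, the use of semicontinuity in the derived case, and the
propagation from a neighbourhood of the identity are taken from
\cite{Rou}. The relation between left and right twists that
characterizes the isomorphism is the one found in \cite{HuiSa,Rou}
(see \cite{Ye}). Lemma \ref{cancel} is a known fact from the theory of
degenerations of modules. Exact sequences of that shape go back to
Riedtmann \cite{Rie}, and the dimension count is standard (cf.
\cite[\S 2]{Zw}). The simplification lies in combining it with Lemma
\ref{local}.

\smallskip
For completeness, we end with a short proof of the moduli
interpretation \cite[Th\'eor\`eme 3.14]{Rou} (Theorem \ref{moduli}).
The invariance theorems do not depend on it. We do not discuss
non-reduced automorphism schemes, nor the results of \cite{Rou} on
gradings and on projective varieties.

\section{Notations}

The field $k$ is algebraically closed and $\otimes$ means $\otimes_k$.
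As in \cite{Rou}, varieties are reduced, separated and of finite type
over $k$, and algebraic groups are smooth and affine. Points are closed
points.

The letters $A$ and $B$ denote finite dimensional $k$-algebras. We
write $A^\circ$ for the opposite algebra, $A^\en=A\otimes A^\circ$, and
$J(A)$ for the radical. Modules and bimodules are finite dimensional,
except for the families of \S\ref{families} and \S\ref{secmoduli}. By
the Krull--Schmidt theorem, $X\oplus M\simeq X\oplus M'$ implies
$M\simeq M'$. We refer to this as \emph{cancelling} $X$. We write
$D^b(A)$ for the bounded derived category of $A$-modules.

The group $\Aut(A)$ is a closed subgroup of $\GL(A)$, with identity
component $\Aut^0(A)$. The inner automorphisms
$\ad(u):a\mapsto uau^{-1}$ form a closed connected normal subgroup
$\Int(A)$. We put $\Out(A)=\Aut(A)/\Int(A)$ and
$\Out^0(A)=\Aut^0(A)/\Int(A)$.

\section{Automorphisms and bimodules}

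\subsection{Twists}
\label{twists}

Let $M$ be an $(A,B)$-bimodule, $\alpha\in\Aut(A)$ and
$\beta\in\Aut(B)$. We denote by ${}_\alpha M_\beta$ the space $M$ with
the action $a\cdot m\cdot b=\alpha(a)m\beta(b)$, and we omit a
subscript equal to the identity. We use three standard facts.

\begin{itemize}
\item[(a)] Twisting does not change the endomorphism ring. It defines a
right action of $\Out(A)\times\Out(B)$ on the isomorphism classes of
bimodules, and on those of objects of $D^b(A\otimes B^\circ)$.

\item[(b)] We have $B_\beta\simeq B$ if and only if $\beta$ is inner.

\item[(c)] If $Q$ is a projective $B^\en$-module and
$\beta\in\Aut^0(B)$, then $Q_\beta\simeq Q$.
\end{itemize}

For (b), an isomorphism of left modules $B_\beta\to B$ is right
multiplication by a unit $u$, and it is right linear exactly when
$\beta=\ad(u)$. For (c), the connected group $\Aut^0(B)$ acts trivially
on the finite set of central idempotents of $B^\en/J(B^\en)$. So it
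fixes the isomorphism classes of the simple $B^\en$-modules, and hence
those of their projective covers.

\subsection{Families of bimodules}
\label{families}

\subsubsection{}
Let $S$ be an affine variety with coordinate ring $R$. A \emph{family}
of $(B,B)$-bimodules over $S$ is a $(B^\en\otimes R)$-module $N$ that is
finitely generated and projective over $R$. Its fibre at $s\in S$ is
denoted by $N(s)$.

\begin{lemma}
\label{local}
Let $N$ be a family over an irreducible affine variety $S$. Let
$x\in S$ be such that $N(x)\simeq B\oplus Q$, with $Q$ a projective
$B^\en$-module. Then there are an open neighbourhood $U$ of $x$ and a
morphism of varieties $\gamma:U\to\Aut^0(B)$ such that, for every
$s\in U$, there is an exact sequence of bimodules
\[
0\to Q\to N(s)\to B_{\gamma(s)}\to 0.
\]
\end{lemma}

\begin{proof}
Identify $N(x)$ with $B\oplus Q$. Lift $1\in B$ to an element $e\in N$.
Since $Q$ is projective, we can also lift the inclusion $Q\to N(x)$ to
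a $B^\en$-linear map $j:Q\to N$. The $R$-linear map
\[
(B\oplus Q)\otimes R\to N,\qquad (b,q)\otimes r\mapsto r(be+j(q))
\]
is a map of vector bundles, and it is the identity on the fibre at $x$.
After shrinking $S$ around $x$, it is an isomorphism.

Thus $j$ identifies $Q\otimes R$ with a sub-bimodule of $N$, and
$N=(B\otimes R)e\oplus (Q\otimes R)$ as a left $(B\otimes R)$-module.
Define a linear map $\gamma:B\to B\otimes R$ by
\[
eb\equiv\gamma(b)e \pmod{Q\otimes R}.
\]
Evaluation at $s$ gives a linear endomorphism $\gamma(s)$ of $B$ whose
matrix entries are regular functions of $s$, and $\gamma(x)=\id$.

The bimodule $N(s)/Q$ is free on $e$ as a left module, and it satisfies
$eb=\gamma(s)(b)e$. So $\gamma(s)$ is an algebra endomorphism. On the
open set $U$ where $\det\gamma(s)\ne0$, it is an automorphism and
$N(s)/Q\simeq B_{\gamma(s)}$. Since $U$ is connected and contains $x$,
we have $\gamma(U)\subset\Aut^0(B)$.
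\end{proof}

\subsubsection{}
\label{taut}
We shall apply the lemma to the following family. Let $S=\Aut^0(A)$,
with coordinate ring $R$. The action of $S$ on $A$ is given by an
$R$-algebra automorphism $\sigma$ of $A\otimes R$, which specializes to
$\alpha$ at the point $\alpha$. Let $L$ be an $(A,B)$-bimodule, and let
$L'$ be a $(B,A)$-bimodule that is projective as a right $A$-module.
Put
\[
N=L'\otimes_A{}_\sigma(L\otimes R).
\]
As an $R$-module, $N$ is a direct summand of some $(L\otimes R)^n$. So
it is a family, with fibres
\[
N(\alpha)=L'\otimes_A{}_\alpha L.
\]
Applied to bounded complexes of such bimodules, the same construction
gives a bounded complex of families.

\section{Invariance of $\Out^0$}

\subsection{A criterion}

Let $L$ be an $(A,B)$-bimodule or an object of $D^b(A\otimes B^\circ)$.
Consider the following conditions.

\begin{itemize}
\item[(i)] If $\beta\in\Aut^0(B)$ and $L_\beta\simeq L$, then $\beta$ is
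inner.

\item[(ii)] There are a nonempty open subset $U$ of $\Aut^0(A)$ and a
morphism of varieties $\gamma:U\to\Aut^0(B)$ such that
${}_\alpha L\simeq L_{\gamma(\alpha)}$ for all $\alpha\in U$.
\end{itemize}

Their \emph{mirror images} are obtained by exchanging left and right,
that is, by viewing $L$ as a $(B^\circ,A^\circ)$-bimodule.

\begin{prop}
\label{criterion}
If {\rm (i)}, {\rm (ii)} and their mirror images hold, then
\[
H_L=\{(\alpha,\beta)\in\Out^0(A)\times\Out^0(B)\mid
{}_\alpha L_\beta\simeq L\}
\]
is the graph of an isomorphism of algebraic groups
$\Out^0(A)\iso\Out^0(B)$.
\end{prop}

\begin{proof}
The set $H_L$ is a stabilizer, hence a subgroup. Its projection to
$\Out^0(A)$ is injective by (i). By (ii), $H_L$ contains the class of
$(\alpha,\gamma(\alpha)^{-1})$ for every $\alpha\in U$. Now
$U\cdot U=\Aut^0(A)$, because $U$ meets $gU^{-1}$ for every $g$ in this
irreducible group. So the projection is also surjective, and $H_L$ is
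the graph of a group homomorphism $\phi:\Out^0(A)\to\Out^0(B)$.

Let $f:\Aut^0(A)\to\Out^0(B)$ be the composite of $\phi$ with the
quotient map. On $U$ it is given by $\alpha\mapsto\gamma(\alpha)^{-1}$,
so it is regular there. Since $f(g\alpha)=f(g)f(\alpha)$, it is regular
on every translate $gU$, hence everywhere. By the universal property of
the quotient, $\phi$ is a morphism of algebraic groups.

The mirror argument shows that $H_L$ is also the graph of a morphism
of algebraic groups in the other direction. This morphism is inverse to
$\phi$.
\end{proof}

The relation ${}_\alpha L_\beta\simeq L$ can also be written
$A_\alpha\otimes_AL\simeq L\otimes_BB_\beta$. The isomorphisms obtained
below are therefore those of \cite{Rou}.

\subsection{Derived equivalences}

Assume that $D^b(A)$ and $D^b(B)$ are equivalent as $k$-linear
triangulated categories. By Rickard's theorem \cite[\S\S 3--4]{Ric},
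there are $L\in D^b(A\otimes B^\circ)$ and
$L'\in D^b(B\otimes A^\circ)$, perfect on each side, such that
\[
L\otimes^{\mathbf L}_BL'\simeq A\ \text{ in }D^b(A^\en),\qquad
L'\otimes^{\mathbf L}_AL\simeq B\ \text{ in }D^b(B^\en).
\]
By truncating projective bimodule resolutions, we represent $L$ and
$L'$ by bounded complexes whose terms are projective on each side.
Derived tensor products with them are then ordinary tensor products.

\begin{thm}
\label{derived}
For such an $L$, the group $H_L$ is the graph of an isomorphism of
algebraic groups $\Out^0(A)\iso\Out^0(B)$.
\end{thm}

\begin{proof}
The hypotheses are symmetric in left and right, so it suffices to check
(i) and (ii). If $L_\beta\simeq L$, then applying $L'\otimes_A-$ and
taking $H^0$ gives $B_\beta\simeq B$. This proves (i).

Let $N$ be the complex of families of \S\ref{taut}. The cohomology of
$N(1)$ is $B$, in degree $0$. Shrink $S$ around $1$ so that the terms of
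$N$ are free over $R$. If a matrix entry of a differential is nonzero
at $1$, shrink $S$ to make it invertible, and split off a complex of
$R$-modules $R\iso R$ by Gaussian elimination. After finitely many
steps, $N=C\oplus F$ as complexes of $R$-modules, where $C$ is
contractible and $F$ is a complex of free modules whose differential
vanishes at $1$. Since $F(1)\simeq H^*(N(1))$, the complex $F$ is
concentrated in degree $0$.

Hence $H^0(N)$ is a family of bimodules, the canonical map
$H^0(N)(\alpha)\to H^0(N(\alpha))$ is an isomorphism for every
$\alpha\in S$, and $N(\alpha)$ has no other cohomology. Lemma
\ref{local}, with $Q=0$, gives a morphism $\gamma$ on a neighbourhood of
$1$ such that $L'\otimes_A{}_\alpha L\simeq B_{\gamma(\alpha)}$ in
$D^b(B^\en)$. Applying $L\otimes_B-$ gives (ii).
\end{proof}

\subsection{Stable equivalences of Morita type}

\subsubsection{Cancellation}

\begin{lemma}
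\label{cancel}
Let $0\to X\to X\oplus M\to M'\to0$ be an exact sequence of modules
over a finite dimensional algebra. If $\dim\End(M)=\dim\End(M')$, then
$M\simeq M'$.
\end{lemma}

\begin{proof}
Write $[Y,Y']=\dim\Hom(Y,Y')$. Applying $\Hom(-,M)$ gives
$[X\oplus M,M]\le[M',M]+[X,M]$, so
\[
[M',M]\ge[M,M]=[M',M'].
\]
Applying $\Hom(M',-)$ shows that the image of
$\Hom(M',X\oplus M)\to\End(M')$ has dimension
$[M',X\oplus M]-[M',X]=[M',M]$. This map is therefore onto, and the
sequence splits. Now cancel $X$.
\end{proof}

\subsubsection{Invariance}
Let $L$ be an $(A,B)$-bimodule and $L'$ a $(B,A)$-bimodule with
\begin{equation}
\label{MT}
L\otimes_BL'\simeq A\oplus P,\qquad L'\otimes_AL\simeq B\oplus Q,
\end{equation}
where $P$ is a projective $A^\en$-module and $Q$ is a projective
$B^\en$-module.

The bimodules $L$ and $L'$ are projective on each side. This is usually
part of the definition of a stable equivalence of Morita type, but it
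also follows from \eqref{MT}. Indeed, put $F=L\otimes_B-$ and
$F'=L'\otimes_A-$. The functor $F'F$ is exact, and $F'$ is faithful
because the identity is a direct summand of $FF'$. A faithful functor
reflects monomorphisms, so $F$ preserves them. Hence $L$ is flat, and
therefore projective, as a right $B$-module. The other three cases are
symmetric.

\begin{thm}
\label{stable}
Let $A$ and $B$ be finite dimensional algebras, and let $L$ and $L'$
satisfy \eqref{MT}. Then $H_L$ is the graph of an isomorphism of
algebraic groups $\Out^0(A)\iso\Out^0(B)$.
\end{thm}

\begin{proof}
By symmetry, it again suffices to check (i) and (ii).

If $\beta\in\Aut^0(B)$ and $L_\beta\simeq L$, then applying
$L'\otimes_A-$ gives $B_\beta\oplus Q_\beta\simeq B\oplus Q$. Since
$Q_\beta\simeq Q$ by \S\ref{twists}(c), we can cancel $Q$, and $\beta$
is inner by \S\ref{twists}(b). This proves (i).

Apply Lemma \ref{local} to the family of \S\ref{taut}, at the point
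$1$. We obtain a morphism $\gamma:U\to\Aut^0(B)$ and, for $\alpha\in U$,
an exact sequence
\begin{equation}
\label{seq}
0\to Q\to L'\otimes_A{}_\alpha L\to B_{\gamma(\alpha)}\to0.
\end{equation}
The exact functor $L\otimes_B-$ turns it into
\[
0\to L\otimes_BQ\to{}_\alpha L\oplus(P\otimes_A{}_\alpha L)
\to L_{\gamma(\alpha)}\to0.
\]
Put $X=L\otimes_BQ$. Computing $L\otimes_BL'\otimes_AL$ in two ways and
cancelling $L$ gives $P\otimes_AL\simeq X$. By \S\ref{twists}(c),
\[
P\otimes_A{}_\alpha L\simeq P_{\alpha^{-1}}\otimes_AL
\simeq P\otimes_AL\simeq X.
\]
So we have an exact sequence
\[
0\to X\to X\oplus{}_\alpha L\to L_{\gamma(\alpha)}\to0.
\]
Both ${}_\alpha L$ and $L_{\gamma(\alpha)}$ have endomorphism ring
$\End(L)$. By Lemma \ref{cancel}, they are isomorphic. This proves (ii).
\end{proof}

\begin{rem}
In the self-injective setting of \cite{Rou}, even Lemma \ref{cancel} is
unnecessary. The algebra $B^\en$ is then self-injective, so \eqref{seq}
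splits and one cancels $X$ directly.
\end{rem}

\begin{rem}
The case $P=Q=0$ is Morita invariance. In that case
$M\mapsto L'\otimes_AM\otimes_AL$ also matches the invertible bimodules
that fix the isomorphism classes of all simple modules. These form the
subgroups $\Out^K(A)$ and $\Out^K(B)$ of \cite[Th\'eor\`eme 4.2]{Rou}.
The resulting group isomorphism is algebraic because its restriction to
the identity components is.
\end{rem}

\section{Families of outer automorphisms}
\label{secmoduli}

Let $Z$ be the centre of $A$. For a variety $S$, let $\Pic^f_A(S)$ be
the group, under $\otimes_{A\otimes\CO_S}$, of isomorphism classes of
$(A^\en\otimes\CO_S)$-modules that are locally free of rank one over
$A\otimes\CO_S$ and over $A^\circ\otimes\CO_S$.

Let $M$ be such a module. A local generator $e$ of $M$ as a left module
defines a morphism $\gamma$ from an open subset of $S$ to $\Aut(A)$, by
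$ea=\gamma(a)e$. Replacing $e$ by $ue$ replaces $\gamma$ by
$\ad(u)\gamma$. We thus obtain a morphism $c_M:S\to\Out(A)$,
characterized by $M(s)\simeq A_{c_M(s)}$ for all $s$. The map
$M\mapsto c_M$ is natural in $S$. It is a group homomorphism because
$A_\alpha\otimes_AA_{\alpha'}\simeq A_{\alpha\alpha'}$.

We use two standard facts about \'etale cohomology. First, let
$1\to C\to E\to\bar E\to1$ be a central extension of algebraic groups.
An $\bar E$-torsor over $S$ has an obstruction class in $H^2_\et(S,C)$.
This class is functorial in the extension, and it vanishes if and only
if the torsor lifts to an $E$-torsor \cite[IV.4.2]{Gi}. Second,
$H^2_\et(S,\mathbf G_a)=0$ when $S$ is affine \cite[III.3]{Mi}. The use
of affineness to remove the unipotent part of the obstruction is taken
from \cite[Lemme 3.10]{Rou}.

\begin{thm}
\label{moduli}
The homomorphism $\Pic^f_A(S)\to\Hom(S,\Out(A))$, $M\mapsto c_M$, is
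surjective. Its kernel consists of the modules $\CL\otimes_ZA$, where
$\CL$ is an invertible $(Z\otimes\CO_S)$-module. So the quotient of
$\Pic^f_A$ by these modules is represented by $\Out(A)$.
\end{thm}

\begin{proof}
All fibres of $\CL\otimes_ZA$ are isomorphic to $A$, since $Z$ is
artinian. Conversely, suppose that all fibres of $M$ are isomorphic to
$A$. The map of vector bundles
\[
M\to\Hom_k(A,M),\qquad m\mapsto(a\mapsto am-ma)
\]
then has constant rank. As $S$ is reduced, its kernel $\CL$ is a
subbundle whose fibres are the kernels on fibres. Given $s\in S$, lift
$1\in A\simeq M(s)$ to a local section $e$ of $\CL$. Near $s$, the map
$a\mapsto ae$ is an isomorphism of bimodules $A\otimes\CO_S\iso M$,
and it takes $Z\otimes\CO_S$ onto $\CL$. So $\CL$ is invertible and
$\CL\otimes_ZA\iso M$.

\smallskip
For surjectivity, it is enough by pullback to find $M$ over $\Out(A)$
with $c_M=\id$. Tensoring with the bimodules $A_\alpha$ reduces this to
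the identity component. So let $S=\Out^0(A)$, an affine variety, and
let $G=\Aut^0(A)$, an $\Int(A)$-torsor over $S$. The differential of
$\ad$ has kernel $Z=\operatorname{Lie}(Z^\times)$, so
\[
1\to Z^\times\to A^\times\to\Int(A)\to1
\]
is a central extension of algebraic groups. Let
$\delta\in H^2_\et(S,Z^\times)$ be the obstruction to lifting $G$.

Choose a simple module $V_i$ in each block of $A$. Then
$Z^\times=(1+J(Z))\times\prod_i\Gm$, where the projection to the $i$-th
copy of $\Gm$ is the action on $V_i$. The first factor is an iterated
extension of copies of $\mathbf G_a$, so the corresponding component of
$\delta$ vanishes. The $i$-th component is the obstruction class of the
torsor induced from $G$ along $\Int(A)\to\PGL(V_i)$. Being connected,
$G$ acts on the quotient $\End_k(V_i)$ of $A$, so this homomorphism
extends to a morphism $G\to\PGL(V_i)$. That morphism is
$\Int(A)$-equivariant and thus trivializes the induced torsor. Hence
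$\delta=0$.

There are therefore an $A^\times$-torsor $T$ over $S$ and a morphism
$p:T\to G$ over $S$ with $p(ut)=\ad(u)p(t)$. The family
$t\mapsto A_{p(t)}$ over $T$ is $A^\times$-equivariant through the
bimodule isomorphisms
\[
A_{p(t)}\iso A_{p(ut)},\qquad m\mapsto mu^{-1}.
\]
It descends to a family $M$ over $S$ whose fibre at the class of
$\alpha$ is isomorphic to $A_\alpha$. Lifting generators of the fibres
shows that $M$ is locally free of rank one on each side, and
$c_M=\id$.
\end{proof}

\end{document}
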